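\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Dcoh}{\mathsf{D_{coh}}}
\DeclareMathOperator{\Dbcoh}{\mathsf{D^{b}_{coh}}}
\DeclareMathOperator{\Dpcoh}{\mathsf{D^{+}_{coh}}}
\newcommand{\Dmcoh}{\mathsf{D^{-}_{coh}}}
\DeclareMathOperator{\Dqc}{\mathsf{D_{qc}}}
\DeclareMathOperator{\FM}{\mathsf{FM}}
\DeclareMathOperator{\Spec}{\mathsf{Spec}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ARG}{\,\cdot\,}
\newcommand{\dtens}{\stackrel{\boldsymbol{L}}{\otimes}}
\newcommand{\bR}{\boldsymbol{R}}
\newcommand{\id}{\boldsymbol{1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kA}{\mathcal A}
\newcommand{\kB}{\mathcal B}
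\newcommand{\kE}{\mathcal E}
\newcommand{\kF}{\mathcal F}
\newcommand{\kG}{\mathcal G}
\newcommand{\kI}{\mathcal I}
\newcommand{\kK}{\mathcal K}
\newcommand{\kL}{\mathcal L}
\newcommand{\kN}{\mathcal N}
\newcommand{\kO}{\mathcal O}
\newcommand{\kP}{\mathcal P}
\newcommand{\kQ}{\mathcal Q}
\newcommand{\kR}{\mathcal R}
\newcommand{\kU}{\mathcal U}
\newcommand{\kV}{\mathcal V}

\begin{document}

\title[Fourier-Mukai transform via a double cover]
{The relative Fourier-Mukai transform on genus one fibrations
via a double cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14F08, 14H52, 14H20, 14J27}

\begin{abstract}
We give a short proof of the theorem of Burban and Kreu{\ss}ler that the
Poincar\'e sheaf of a genus one fibration with integral fibres and a section
defines an auto-equivalence of the derived category. The fibration is a double
cover of a $\PP^{1}$-bundle, and two exact sequences show that the square of
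the transform is the covering involution, up to a line bundle and a shift.
The proof works over any Noetherian base.
\end{abstract}

\maketitle

\section{Introduction}

Mukai \cite{Mukai} proved that the Poincar\'e bundle of an Abelian variety
defines an equivalence of derived categories by applying the transform twice.
The result is the involution $-1$, followed by a shift. Bartocci, Bruzzo,
Hern\'andez Ruip\'erez and Mu\~noz Porras \cite{BBHM} followed the same route
on elliptic K3 surfaces.

Burban and Kreu{\ss}ler \cite[Theorem 2.12]{BK} established the equivalence
for genus one fibrations $q:X\rightarrow S$ with integral fibres and a
section, where $X$ and $S$ may be singular and non-projective. They construct
the involution from the compactified Jacobian. To determine the square of the
transform, they restrict to the fibres, apply their earlier theorem on a
single cubic curve \cite{BKcubic}, and recover the kernel from its action on
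points by means of a Hilbert scheme.

Other proofs have been found since. Hern\'andez Ruip\'erez, L\'opez
Mart\'{\i}n and Sancho de Salas first used an extension of the Bondal-Orlov
criterion to Gorenstein schemes \cite[Proposition 2.7]{HLS07}. Their second
proof \cite[Proposition 2.16]{HLS09} is the shortest one we know of. It
combines two substantial results: the invertibility of the spherical twists of
Seidel and Thomas \cite{ST}, and a criterion by which equivalences can be
detected on fibres. This criterion requires adjoint functors, obtained from
Grothendieck duality, and control of the adjunctions under base change. For a
correction to its proof we refer to \cite{GLMP} and \cite[\S1.2]{GL}. The same
method is extended to algebraic spaces in \cite[Theorem 1.7]{GL}.
Alternatively, one can show with the aid of duality that $q^{\ast}$ is a
spherical functor and appeal to the general theory of \cite{AL}.

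In this paper we prove the theorem by a direct calculation with sheaves. Twice
the section defines a double cover $X\rightarrow\PP$ of a $\PP^{1}$-bundle
over $S$. We show that, up to a line bundle and a shift, the kernel of the
square of the transform is \emph{the ideal of the diagonal in
$X\times_{\PP}X$}. Factorising a quadratic polynomial shows that this ideal is
a line bundle on the graph of the covering involution, and the theorem
follows. We need no Grothendieck duality, no adjoint of the transform, no
moduli space and no criterion for a functor to be an equivalence. The case of
a single curve is not assumed, and singular fibres need no separate
treatment. The results we quote are Riemann-Roch and Serre duality on a curve
and the general facts listed in Remark \ref{rem:standard}. We do use the
section and the integrality of the fibres, which are hypotheses in \cite{BK}
but not in \cite{HLS09}.

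The technique has a history of its own. Powers of the twist by $\kO_{X}$
composed with a line bundle were calculated from a resolution of the diagonal
of projective space by Aspinwall \cite[\S7.1.4]{Aspinwall}, Kuznetsov
\cite[\S4]{Kuznetsov} and Canonaco and Karp \cite{CK}, for smooth
hypersurfaces $X$. Kuznetsov and Perry \cite[Theorem 7.7]{KP} identified such
a power with the shifted covering involution on a semi-orthogonal component of
the derived category of a double cover. The relation between the twist along a
double cover and its involution also appears in \cite{Addington}. Our
Proposition \ref{prop:square} is a version of these calculations for
$\PP^{1}$, where the diagonal is a divisor. What we add is the observation
that this version requires neither smoothness nor prior knowledge that the
twist is invertible, works in families, and therefore proves the theorem.

The article is organised as follows. Section \ref{sec:fmt} contains the
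complete proof of the main result, Theorem \ref{thm:equiv}. In Section
\ref{sec:appl}, which is not needed for that proof, we make the inversion
formula explicit and check that our involution is the one of \cite{BK}.

\smallskip
\noindent
\textbf{Notation.}
All schemes are Noetherian, and there is no ground field. We write $\Dqc(X)$
and $\Dcoh(X)$ for the derived categories of complexes of $\kO_{X}$-modules
with quasi-coherent, resp.\ coherent, cohomology. The superscripts
$+,-,\mathsf{b}$ indicate that the cohomology is bounded below, above, or on
both sides. For a morphism $p$ and a sheaf $\kF$ on its source, we call the
canonical map $p^{\ast}p_{\ast}\kF\rightarrow\kF$ the evaluation map.

\section{Relative Fourier-Mukai transforms}\label{sec:fmt}

Our aim in this section is Theorem \ref{thm:equiv}. We work in the following
setting:
\begin{equation*}
  \text{($\star$)}
  \begin{cases}
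    &q:X\rightarrow S \text{ is a flat and proper morphism of Noetherian
      schemes;}\\
    &\text{its fibres over closed points are geometrically integral}\\
    &\text{Gorenstein curves of arithmetic genus one;}\\
    &\sigma:S\rightarrow X \text{ is a section with image in the smooth locus
      of } q.
  \end{cases}
\end{equation*}
The setting of \cite{BK} is the special case in which $S$ is of finite type
over an algebraically closed field of characteristic zero, $q$ is projective,
and $S$ and $X$ are reduced, connected and separated.

Let $\Sigma\subset X$ be the Cartier divisor $\sigma(S)$ and let
$\kI_{\Delta}$ be the ideal of the diagonal $\Delta\subset X\times_{S}X$. We
write $\pi_{1},\pi_{2}$ for the projections of $X\times_{S}X$ and $\pi_{jk}$
for those of $X\times_{S}X\times_{S}X$ onto $X\times_{S}X$. The Poincar\'e
sheaf is
$$\kP:=\kI_{\Delta}\otimes\pi_{1}^{\ast}\kO_{X}(\Sigma)
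\otimes\pi_{2}^{\ast}\kO_{X}(\Sigma).$$
In the exact sequence
\begin{equation}\label{eq:diag}
  0\rightarrow\kI_{\Delta}\rightarrow\kO_{X\times_{S}X}\rightarrow
  \kO_{\Delta}\rightarrow0
\end{equation}
the last two sheaves are flat over either factor, hence so are $\kI_{\Delta}$
and $\kP$. The integral transform with kernel $\kQ\in\Dqc(X\times_{S}X)$ is
$$\FM_{\kQ}:\Dqc(X)\rightarrow\Dqc(X),\qquad
\FM_{\kQ}(\kE)=\bR\pi_{2\ast}(\kQ\dtens\pi_{1}^{\ast}\kE).$$

\begin{remark}\label{rem:standard}
  We use the following standard facts, in which $p:Z\rightarrow T$ is a proper
  morphism.
  \begin{enumerate}
  \item[(a)] The functor $\bR p_{\ast}:\Dqc(Z)\rightarrow\Dqc(T)$ has finite
    cohomological amplitude and sends $\Dcoh(Z)$ to $\Dcoh(T)$
    (\cite[3.9.2]{Lipman}, \cite[III, 3.2.1]{EGA}).
  \item[(b)] It commutes with flat base change and satisfies the projection
    formula $\bR p_{\ast}\kF\dtens\kG\cong
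    \bR p_{\ast}(\kF\dtens\boldsymbol{L}p^{\ast}\kG)$ for $\kF\in\Dqc(Z)$ and
    $\kG\in\Dqc(T)$ (\cite[3.9.4, 3.9.5]{Lipman}).
  \item[(c)] Let $\kF$ be a $T$-flat coherent sheaf with
    $H^{j}(Z_{t},\kF_{t})=0$ for all $j>0$ and all closed points $t\in T$.
    Then $R^{j}p_{\ast}\kF=0$ for $j>0$, and $p_{\ast}\kF$ is locally free
    with fibres $H^{0}(Z_{t},\kF_{t})$ (\cite[\S5]{Mumford}).
  \item[(d)] An $S$-morphism between flat $S$-schemes of finite type is flat
    at a point $x$ over $s\in S$ if the induced morphism of the fibres over
    $s$ is flat at $x$ (\cite[IV, 11.3.10]{EGA}).
  \end{enumerate}
  From (b) one obtains Mukai's composition rule
  \begin{equation}\label{eq:compose}
    \FM_{\kR}\circ\FM_{\kQ}\cong\FM_{\kQ\ast\kR},\qquad
    \kQ\ast\kR:=\bR\pi_{13\ast}(\pi_{12}^{\ast}\kQ\dtens\pi_{23}^{\ast}\kR).
  \end{equation}
  Indeed, as $\pi_{2}\pi_{23}=\pi_{2}\pi_{13}$ and
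  $\pi_{1}\pi_{12}=\pi_{1}\pi_{13}$, base change and two applications of the
  projection formula give functorial isomorphisms
  \begin{align*}
    \FM_{\kR}(\FM_{\kQ}(\kE))
    &\cong\bR\pi_{2\ast}\big(\kR\dtens
      \bR\pi_{23\ast}\pi_{12}^{\ast}(\kQ\dtens\pi_{1}^{\ast}\kE)\big)\\
    &\cong\bR\pi_{2\ast}\bR\pi_{13\ast}\big(\pi_{12}^{\ast}\kQ\dtens
      \pi_{23}^{\ast}\kR\dtens\pi_{13}^{\ast}\pi_{1}^{\ast}\kE\big)\\
    &\cong\FM_{\kQ\ast\kR}(\kE).
  \end{align*}
\end{remark}

\begin{example}\label{expl:graph}
  Let $i$ be an $S$-automorphism of $X$, let
  $\gamma=(\id_{X},i):X\rightarrow X\times_{S}X$ be its graph, and let $\kB$
  be a line bundle on $X$. Because $\pi_{1}\gamma=\id_{X}$ and
  $\pi_{2}\gamma=i$, the projection formula gives
  $\FM_{\gamma_{\ast}\kB}\cong i_{\ast}(\kB\otimes\ARG)$.
\end{example}

The first two lemmas record classical facts about the double cover. We put
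$\kL:=\kO_{X}(2\Sigma)$ and $\kV:=q_{\ast}\kL$.

\begin{lemma}\label{lem:cover}
  Assume ($\star$). Then $R^{j}q_{\ast}\kL=0$ for $j>0$, the sheaf $\kV$ is
  locally free of rank two, and $q^{\ast}\kV\rightarrow\kL$ is surjective. The
  resulting $S$-morphism $f:X\rightarrow\PP:=\PP(\kV)$ is finite and flat of
  degree two.
\end{lemma}

\begin{proof}
  Let $C$ be the geometric fibre over a closed point of $S$. Its dualising
  sheaf $\omega_{C}$ is a line bundle with
  $\chi(\omega_{C})=-\chi(\kO_{C})=0$. For a torsion free sheaf $\kF$ of rank
  one on $C$ we have
  \begin{equation}\label{eq:vanish}
    \chi(\kF)>0\quad\Longrightarrow\quad H^{1}(C,\kF)=0.
  \end{equation}
  Otherwise, Serre duality would give a non-zero map
  $\kF\rightarrow\omega_{C}$. Such a map is injective with cokernel of finite
  length, which forces $\chi(\kF)\le0$.

  We apply (\ref{eq:vanish}) to $\kL|_{C}$, which has $\chi=2$, and to
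  $\kI_{x}\otimes\kL|_{C}$, which has $\chi=1$ for every closed point
  $x\in C$, singular or not. It follows that $\kL|_{C}$ is globally generated
  with $h^{0}=2$ and $h^{1}=0$. Remark \ref{rem:standard}(c) and Nakayama's
  lemma now give the first three claims.

  The morphism $C\rightarrow\PP^{1}$ induced by $f$ pulls $\kO(1)$ back to a
  line bundle of degree two. As $C$ is integral, it is finite and flat of
  degree two. Hence $f$ is quasi-finite and, by Remark \ref{rem:standard}(d),
  flat at all closed points of $X$. Both conditions are open, so they hold
  everywhere. Being proper, $f$ is finite. Its degree is locally constant and
  equal to two at closed points.
\end{proof}

Let $\kI_{W}\subset\kI_{\Delta}$ be the ideal of the closed subscheme
$W:=X\times_{\PP}X$ of $X\times_{S}X$.

\begin{lemma}\label{lem:graph}
  There exist an involution $i$ of $X$ over $\PP$, with graph
  $\gamma=(\id_{X},i)$, and a line bundle $\kA$ on $X$ such that
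  $\kI_{\Delta}/\kI_{W}\cong\gamma_{\ast}\kA$.
\end{lemma}

\begin{proof}
  Over a sufficiently small open set $\Spec(A)\subset\PP$, the cover $f$ is
  given by an $A$-algebra $B$ with a basis $1,y$. Write $y^{2}=ty-n$ with
  $t,n\in A$ and put $\bar{y}=t-y$. The involution $y\mapsto\bar{y}$ of the
  $A$-algebra $B$ equals $b\mapsto\tr(b)-b$. It is therefore independent of
  $y$ and glues to an involution $i$ of $X$. With $z=1\otimes y$, the
  coordinate ring of $W$ over $\Spec(A)$ is
  $$B\otimes_{A}B=B[z]/(z^{2}-tz+n)=B[z]/\big((z-y)(z-\bar{y})\big).$$
  In this ring, $z-y$ generates the ideal of the diagonal and $z-\bar{y}$
  generates the ideal of the graph of $i$. The monic polynomial $z-y$ is not a
  zero-divisor in $B[z]$, so its annihilator in $B\otimes_{A}B$ is exactly
  $(z-\bar{y})$. Thus $\kI_{\Delta}/\kI_{W}$ is a locally free module of rank
  one over the structure sheaf of the graph.
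\end{proof}

The calculation of $\kP\ast\kP$ consists in applying the next lemma twice.

\begin{lemma}\label{lem:eval}
  Let $p:Z\rightarrow T$ be flat and proper. Denote by $a,b$ the two
  projections of $Z\times_{T}Z$, in either order, and by $d$ the diagonal
  embedding. Let $\kF$ be a coherent sheaf on $Z$ with $R^{j}p_{\ast}\kF=0$
  for $j>0$, and let $\kF'$ be the kernel of the restriction map
  $a^{\ast}\kF\rightarrow d_{\ast}\kF$. Then $R^{j}b_{\ast}\kF'=0$ for $j>1$,
  and there is an exact sequence
  $$0\rightarrow b_{\ast}\kF'\rightarrow p^{\ast}p_{\ast}\kF\rightarrow\kF
  \rightarrow R^{1}b_{\ast}\kF'\rightarrow0$$
  whose middle arrow is the evaluation map.
\end{lemma}

\begin{proof}
  Take the long exact sequence of direct images under $b$ of
  $0\rightarrow\kF'\rightarrow a^{\ast}\kF\rightarrow d_{\ast}\kF\rightarrow0$.
  We have $\bR b_{\ast}a^{\ast}\kF\cong p^{\ast}p_{\ast}\kF$ by flat base
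  change, and $\bR b_{\ast}d_{\ast}\kF\cong\kF$ because $bd=\id_{Z}$. If $s$
  is a local section of $p_{\ast}\kF$, the map between these sheaves sends
  $p^{\ast}s$ to $d^{\ast}a^{\ast}s=s$. Hence it is the evaluation map.
\end{proof}

\begin{proposition}\label{prop:square}
  Assume ($\star$). Then
  $$\kP\ast\kP\cong(\kI_{\Delta}/\kI_{W})\otimes\pi_{1}^{\ast}\kO_{X}(\Sigma)
  \otimes\pi_{2}^{\ast}\kO_{X}(3\Sigma)\,[-1].$$
\end{proposition}

\begin{proof}
  Put $\kK:=\kI_{\Delta}\otimes\pi_{2}^{\ast}\kL$ and
  $\kG:=\pi_{12}^{\ast}\kK\otimes\pi_{23}^{\ast}\kI_{\Delta}$. As $\kK$ is
  $\pi_{2}$-flat, $\pi_{12}^{\ast}\kK$ is $\pi_{23}$-flat. So the functor
  $\pi_{12}^{\ast}\kK\otimes\pi_{23}^{\ast}(\ARG)$ is exact and need not be
  derived. It turns (\ref{eq:diag}) into the exact sequence
  \begin{equation}\label{eq:G}
    0\rightarrow\kG\rightarrow\pi_{12}^{\ast}\kK\rightarrow e_{\ast}\kK
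    \rightarrow0,
  \end{equation}
  where $e(x_{1},x_{2})=(x_{1},x_{2},x_{2})$ is the embedding of
  $\pi_{23}^{-1}(\Delta)$. In $\kP\ast\kP$, the two copies of
  $\kO_{X}(\Sigma)$ on the middle factor combine to $\kL$, and the projection
  formula gives
  \begin{equation}\label{eq:PP}
    \kP\ast\kP\cong\bR\pi_{13\ast}\kG\otimes\pi_{1}^{\ast}\kO_{X}(\Sigma)
    \otimes\pi_{2}^{\ast}\kO_{X}(\Sigma).
  \end{equation}

  First, we apply Lemma \ref{lem:eval} to $p=q$ and $\kF=\kL$, with
  $a=\pi_{2}$ and $b=\pi_{1}$. Then $\kF'=\kK$. Because
  $q^{\ast}\kV\rightarrow\kL$ is surjective, we obtain
  $$\pi_{1\ast}\kK=\kU:=\ker(q^{\ast}\kV\rightarrow\kL)
  \quad\text{and}\quad R^{j}\pi_{1\ast}\kK=0\ \text{ for } j>0.$$

  Next, we identify the evaluation map
  $\varepsilon:\pi_{1}^{\ast}\pi_{1\ast}\kK\rightarrow\kK$. It is the
  restriction of the evaluation map of $\pi_{2}^{\ast}\kL\supset\kK$. As a map
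  into $\pi_{2}^{\ast}\kL$, it is therefore the composition
  $$\pi_{1}^{\ast}\kU\rightarrow\pi_{1}^{\ast}q^{\ast}\kV
  =\pi_{2}^{\ast}q^{\ast}\kV\rightarrow\pi_{2}^{\ast}\kL.$$
  Locally on $S$, choose a basis $s_{0},s_{1}$ of $\kV$. Then
  $f=(s_{0}:s_{1})$, and $\kU$ is $\kL^{\vee}$, embedded into
  $\kO_{X}^{\oplus2}$ by $(s_{1},-s_{0})$. The composition above is
  multiplication by
  $$\pi_{1}^{\ast}s_{1}\cdot\pi_{2}^{\ast}s_{0}
  -\pi_{1}^{\ast}s_{0}\cdot\pi_{2}^{\ast}s_{1}.$$
  This is the pull-back under $f\times f$ of the equation of the diagonal in
  $\PP\times_{S}\PP$. Hence it defines $W$, and it is not a zero-divisor
  because $f\times f$ is flat. We have shown:
  \begin{equation}\label{eq:image}
    \varepsilon:\pi_{1}^{\ast}\kU\rightarrow
    \kI_{\Delta}\otimes\pi_{2}^{\ast}\kL
    \quad\text{is injective with image}\quad
    \kI_{W}\otimes\pi_{2}^{\ast}\kL.
  \end{equation}

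  Finally, we apply Lemma \ref{lem:eval} to $p=\pi_{1}$ and $\kF=\kK$. The
  fibre product is now $X\times_{S}X\times_{S}X$, with $a=\pi_{12}$,
  $b=\pi_{13}$ and $d=e$. By (\ref{eq:G}) we have $\kF'=\kG$. So
  $\pi_{13\ast}\kG$ and $R^{1}\pi_{13\ast}\kG$ are the kernel and the cokernel
  of $\varepsilon$, and all other direct images vanish. By (\ref{eq:image}),
  $$\bR\pi_{13\ast}\kG\cong
  (\kI_{\Delta}/\kI_{W})\otimes\pi_{2}^{\ast}\kL\,[-1].$$
  Substituting this into (\ref{eq:PP}) proves the claim.
\end{proof}

\begin{theorem}\label{thm:equiv}
  Assume ($\star$). Then $\FM_{\kP}$ restricts to equivalences
  $$\Dmcoh(X)\rightarrow\Dmcoh(X)\quad\text{and}\quad
  \Dbcoh(X)\rightarrow\Dbcoh(X).$$
  It is also an auto-equivalence of $\Dpcoh(X)$, $\Dcoh(X)$ and $\Dqc(X)$.
\end{theorem}

\begin{proof}
  Because $\kP$ is coherent and $\pi_{1}$-flat, the functor
  $\kP\otimes\pi_{1}^{\ast}(\ARG)$ is exact and preserves coherence. By Remark
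  \ref{rem:standard}(a), $\FM_{\kP}$ maps each of the five categories to
  itself. Proposition \ref{prop:square} and Lemma \ref{lem:graph} give
  $\kP\ast\kP\cong\gamma_{\ast}\kB[-1]$ for a line bundle $\kB$ on $X$. From
  (\ref{eq:compose}) and Example \ref{expl:graph} we obtain
  \begin{equation}\label{eq:square}
    \FM_{\kP}\circ\FM_{\kP}\cong i_{\ast}(\kB\otimes\ARG)[-1].
  \end{equation}
  The right hand side is an auto-equivalence of each of the five categories. A
  functor whose square is an equivalence has a left and a right quasi-inverse,
  so it is an equivalence.
\end{proof}

\begin{remark}
  The first assertion contains \cite[Theorem 2.12]{BK}, and the second
  contains the extension stated in \cite[Remark 2.13]{BK}. In
  \cite[Remark 2.14]{BK}, Burban and Kreu{\ss}ler point out a difficulty with
  the direct approach of \cite{BBHM}: one has to know that
  $\mathcal{H}^{1}(\kP\ast\kP)$ is annihilated by the ideal of the graph of
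  $i$, which cannot be seen from its fibres at points. The annihilator
  calculation in Lemma \ref{lem:graph} settles exactly this.
\end{remark}

\section{Applications}\label{sec:appl}

In this section we recover the two formulas which accompany the theorem in
\cite{BK}, with explicit line bundles. We keep the assumptions ($\star$) and
put $\kN:=\sigma^{\ast}\kO_{X}(\Sigma)$ and $\pi:=q\pi_{1}=q\pi_{2}$.

\begin{corollary}\label{cor:inversion}
  There is an isomorphism of functors
  $$\FM_{\kP}\circ\FM_{\kP}\cong
  q^{\ast}\kN^{\otimes3}\otimes i^{\ast}(\ARG)[-1].$$
  Moreover, $i(\Sigma)=\Sigma$.
\end{corollary}

\begin{proof}
  As $i_{\ast}\cong i^{\ast}$, the functor (\ref{eq:square}) is
  $i_{\ast}\kB\otimes i^{\ast}(\ARG)[-1]$. To find $i_{\ast}\kB$, we apply it
  to $\kO_{X}$. By (\ref{eq:vanish}) and Remark \ref{rem:standard}(c), the
  canonical section gives $\bR q_{\ast}\kO_{X}(\Sigma)\cong\kO_{S}$. The
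  evaluation map of $\kO_{X}(\Sigma)$ is thus injective with cokernel
  $\sigma_{\ast}\kN$, and Lemma \ref{lem:eval} yields
  $$\FM_{\kP}(\kO_{X})\cong\kO_{X}(\Sigma)\otimes\sigma_{\ast}\kN[-1]
  \cong\sigma_{\ast}\kN^{\otimes2}[-1].$$
  Let $\tau=(\sigma q,\id_{X})$ be the embedding of $\pi_{1}^{-1}(\Sigma)$.
  Because $\kO_{\Delta}$ is $\pi_{1}$-flat, (\ref{eq:diag}) remains exact
  under $\tau^{\ast}$. Hence $\tau^{\ast}\kI_{\Delta}\cong\kO_{X}(-\Sigma)$
  and $\tau^{\ast}\kP\cong q^{\ast}\kN$. Using
  $\pi_{1}^{\ast}\sigma_{\ast}\cong\tau_{\ast}q^{\ast}$ and
  $\pi_{2}\tau=\id_{X}$, we obtain
  $$\FM_{\kP}(\sigma_{\ast}\kN^{\otimes2})\cong
  \tau^{\ast}\kP\otimes q^{\ast}\kN^{\otimes2}\cong q^{\ast}\kN^{\otimes3}.$$
  Therefore $i_{\ast}\kB\cong q^{\ast}\kN^{\otimes3}$, which is the first
  claim.

  By the projection formula, $\FM_{\kP}$ commutes with twists by line bundles
  from $S$. Calculating $\FM_{\kP}^{2}(\FM_{\kP}(\kO_{X}))$ and
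  $\FM_{\kP}(\FM_{\kP}^{2}(\kO_{X}))$ now gives
  $q^{\ast}\kN^{\otimes3}\otimes i^{\ast}\sigma_{\ast}\kN^{\otimes2}\cong
  \sigma_{\ast}\kN^{\otimes5}$. The second claim follows by comparing the
  annihilators of these two sheaves.
\end{proof}

\begin{corollary}\label{cor:dual}
  We have $(\id_{X}\times i)^{\ast}\kP\cong\kP^{\vee}\otimes\pi^{\ast}\det\kV$.
\end{corollary}

\begin{proof}
  By (\ref{eq:image}) and $\kU\cong q^{\ast}\det\kV\otimes\kL^{\vee}$, the
  ideal $\kI_{W}$ is isomorphic to the line bundle
  $\pi^{\ast}\det\kV\otimes\pi_{1}^{\ast}\kL^{\vee}\otimes
  \pi_{2}^{\ast}\kL^{\vee}$. Let $w$ be a local generator of $\kI_{W}$, let
  $\varphi:\kI_{\Delta}\rightarrow\kI_{W}$ be a locally defined homomorphism,
  and write $\varphi(w)=cw$. For $g\in\kI_{\Delta}$ we have
  $w\varphi(g)=g\varphi(w)=wcg$. As $w$ is not a zero-divisor, $c$ is unique
  and $\varphi$ is multiplication by $c$. This identifies
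  $\mathcal{H}om(\kI_{\Delta},\kI_{W})$ with the annihilator of
  $\kI_{\Delta}/\kI_{W}$, which is the ideal of the graph of $i$ by Lemma
  \ref{lem:graph}. Hence
  $$(\id_{X}\times i)^{\ast}\kI_{\Delta}\cong
  \kI_{\Delta}^{\vee}\otimes\kI_{W}.$$
  It remains to tensor with
  $\pi_{1}^{\ast}\kO_{X}(\Sigma)\otimes\pi_{2}^{\ast}\kO_{X}(\Sigma)$ and to
  use $i(\Sigma)=\Sigma$.
\end{proof}

In \cite[Proposition 2.3]{BK}, the involution is characterised by an
isomorphism of this form. In the setting of that paper it therefore coincides
with the covering involution $i$.

\end{document}
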